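\documentclass[12pt]{amsart}
\usepackage[a4paper,text={16cm,24cm},centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\Dt{\partial_t}
\def\eb{\varepsilon}
\def\Cal{\mathcal}
\def\htop{h_{\rm top}}

\begin{document}
\title[Elliptic attractors of infinite entropy]{Locally generic infinite entropy for attractors of nonlinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounded solutions of a semi-linear elliptic system in a cylinder form a dynamical system under translations along the axis. It is finite-dimensional if the axial drift is strong or if a spectral gap condition holds. We prove that, without such assumptions, the finite-dimensional reduction can fail even for generic equations: there is an open set of systems in a planar strip, periodic in the axial variable and with gradient-dependent nonlinearity, in which the $C^\infty$-generic system has infinite topological entropy. For every value of the drift, we also construct an autonomous system with a smooth nonlinearity $f(u)$ on $\R\times\T^3$ whose entropy is infinite.
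\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s0}
This paper deals with the bounded solutions of the semi-linear elliptic system
\begin{equation}\label{0.1}
\Dt^2u+\partial_x^2u-\gamma\Dt u-u=f(t,x,u,\Dt u,\partial_xu),\qquad \partial_xu\big|_{x=0,\pi}=0,
\end{equation}
in the strip $\Omega:=\R\times(0,\pi)$. Here $u=(u^1,\dots,u^k)$ is the unknown function, $\gamma\in\R$, and $f$ is smooth, bounded with all derivatives and $1$-periodic in $t$. Such problems describe the equilibria of reaction-diffusion-advection systems in a periodic channel, as well as waves which travel together with a periodic forcing, see \cite{BMPS,VZ}.

The Cauchy problem for \eqref{0.1} is ill-posed, but the bounded solutions form a compact set $\Cal K$ on which the unit shift in $t$ acts. The idea of studying this action as a dynamical system goes back to Kirchg\"assner \cite{Ki}, and $\Cal K$ is known as the trajectory attractor of the problem, see \cite{VZ96,FSV}. The basic question of the theory is whether this dynamics is finite-dimensional, as it is on the attractor of a parabolic equation in a bounded domain.

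There are two classical situations where the answer is positive. If the nonlinearity does not involve the gradient and the drift $\gamma=\eb^{-1}$ is large, the elliptic problem generates a smoothing semiflow close to a parabolic one, see Calsina, Mora and Sol\`a-Morales \cite{CMS} and Vishik and Zelik \cite{VZ99,VZ}. The last paper is our starting point. If the cross-section satisfies a spectral gap condition, as an interval does for such nonlinearities, all bounded solutions lie on a finite-dimensional essential manifold, see Mielke \cite{Mi}. In both situations the topological entropy of the shift is finite.

In the opposite direction, Mielke and Zelik \cite{MZ} constructed an abstract elliptic equation in a Hilbert space whose attractor has infinite dimension and infinite entropy. Spaces of holomorphic curves give other examples of infinite entropy, see Gromov \cite{Gr}. These examples rely on an exact structure of the equation. They leave open the possibility that the finite-dimensional reduction holds for typical systems.

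Our main result rules out this possibility in the sense of Baire category. For every $\gamma$ and $k=14$, we find a non-empty $C^1$-open set $\Cal U$ of nonlinearities such that
\begin{equation}\label{0.2}
\htop(\Cal K)=\infty\quad\text{for $C^\infty$-generic } f\in\Cal U,
\end{equation}
see Theorem \ref{Th.main}. Generic infinite entropy is known for homeomorphisms and for non-Lipschitz vector fields \cite{Ya,JM}, where it comes from the lack of regularity. To our knowledge, \eqref{0.2} is the first such result for an open set of smooth elliptic equations.

Our second result, Theorem \ref{Th.aut}, concerns autonomous equations of the form studied in \cite{VZ}, with periodic boundary conditions. For every $\gamma$, there is a smooth dissipative nonlinearity for which
\begin{equation}\label{0.3}
\Dt^2u+\Delta_xu-\gamma\Dt u-f(u)=0,\qquad (t,x)\in\R\times\T^3,
\end{equation}
has infinite entropy. Thus, the comparison with a parabolic equation cannot be extended to all drifts. We do not claim that this example is stable, and we do not know whether \eqref{0.2} holds within the class of autonomous equations.

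The reason behind \eqref{0.2} is as follows. A homoclinic tangency of a diffeomorphism, with expansion and contraction rates at least $\nu$, can produce entropy of order $\nu/r$ after a $C^r$-small perturbation. In finite dimensions $\nu$ is bounded, and in a parabolic equation the expansion rates are bounded. An elliptic equation has arbitrarily large rates of both signs. We show that small perturbations can move a tangency through this infinite spectrum, one exponent at a time.

Several ideas come from finite-dimensional dynamics. Persistent tangencies were discovered by Newhouse \cite{N79}, and their construction from a connected hyperbolic set follows \cite{AS,Si,As}. The oscillating perturbation which creates entropy is also due to Newhouse \cite{N78}, see \cite{Bu} for a $C^r$ version. The link between entropy and the absence of dominated splittings is developed in the $C^1$-topology in \cite{BCF}. Tangencies of high order are obtained by combining simpler ones in \cite{GTS}, see \cite{MT} for higher dimensions. Since \eqref{0.1} has neither a flow nor a finite-dimensional reduction, these results cannot be applied here. We work instead with Fredholm operators on the whole strip, see \cite{PSS} for a related approach.

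The material is arranged as follows. In Section \ref{s1}, we state the main theorem and describe the perturbations to be used. The set $\Cal U$ is constructed in Section \ref{s2}. In Section \ref{s3}, we prove that tangencies at any prescribed gap of the spectrum occur densely in $\Cal U$. They are combined in Section \ref{s4} into a tangency of high order with fast decay at both ends. In Section \ref{s5}, this tangency is turned into a horseshoe and \eqref{0.2} is proved. Equation \eqref{0.3} is treated in Section \ref{s6}. The linear estimates, which have to be uniform with respect to the exponential weight, are proved in the Appendix.

\section{The attractor, weighted spaces and local perturbations}\label{s1}
In this section, we formulate the main result and prepare the tools for its proof. We set $\Delta:=\Dt^2+\partial_x^2$ and $Du:=(u,\Dt u,\partial_xu)$, and write \eqref{0.1} as
\begin{equation}\label{1.1}
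\Delta u=F(t,x,Du),\qquad F(t,x,q):=q_0+\gamma q_1+f(t,x,q),\quad q=(q_0,q_1,q_2)\in\R^{3k}.
\end{equation}
The smooth functions $f$ which are $1$-periodic in $t$ and bounded with all derivatives form a Fr\'echet space $\Cal F$. We identify $F$ with $f$.

\begin{definition}
Let $\phi:\R\to\R$ be Lipschitz. The space $Y^\infty_\phi$ consists of the continuous functions $h$ on $\overline\Omega$ with finite norm $\sup e^{\phi(t)}|h|$. Its subspace $Y_\phi$ is defined by the condition $e^{\phi}h\to0$ as $|t|\to\infty$. The space $X_\phi^\infty$ consists of those $w\in C^1(\overline\Omega)$ which satisfy the Neumann condition and have $Dw,\Delta w\in Y_\phi^\infty$, with the norm $\|Dw\|+\|\Delta w\|$. The space $X_\phi$ is defined likewise. For $\phi=0$ we write $X^\infty$ and $Y^\infty$.
\end{definition}

The attractor $\Cal K(F)$ is the set of all solutions $u\in X^\infty$ of \eqref{1.1}. By the maximum principle and the Schauder estimates, it is bounded in every $C^m(\overline\Omega)$. Hence it is compact in the metric
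\begin{equation}\label{1.2}
\operatorname{dist}(u,v):=\sup e^{-|t|}|Du-Dv|,
\end{equation}
which gives the topology of local convergence. We denote by $\htop(F)$ the topological entropy of the shift $u\mapsto u(\cdot+1)$ on $\Cal K(F)$.

\begin{theorem}\label{Th.main}
Let $\gamma\in\R$ and $k=14$. There is a non-empty $C^1$-open set $\Cal U\subset\Cal F$ such that, for every $H>0$, the inequality $\htop(F)>H$ holds on a $C^1$-open and $C^\infty$-dense subset of $\Cal U$. In particular, $\htop(F)=\infty$ on a $C^\infty$-residual subset of $\Cal U$.
\end{theorem}

\begin{corollary}
For generic $F\in\Cal U$, the attractor has infinite fractal dimension in the metric \eqref{1.2}. Moreover, the shift on it is not a topological factor of any Lipschitz map of a compact metric space of finite fractal dimension.
\end{corollary}
Indeed, such maps have finite entropy (see \cite[Section 3.2]{KH}), entropy does not increase under passing to a factor, and the shift is Lipschitz in the metric \eqref{1.2}.

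We now fix a scale of weights. Let $\kappa:=\ln\frac{3+\sqrt5}2\approx0.96$ and
\begin{equation}\label{1.3}
\begin{gathered}
(b_1,b_2):=(\kappa-1,1-\kappa),\\
(b_3,\dots,b_{14}):=\tfrac1{15}(-4,-1,4,5;\ 0;\ 1;\ -8,-2;\ -3,3;\ 2,8),\\
B:=\operatorname{diag}(b_i),\quad \Lambda:=e^{-Bt}(\Delta-1)e^{Bt},\quad \Sigma:=\{\pm\sqrt{m^2+1}:\ m=0,1,\dots\}.
\end{gathered}
\end{equation}
The equation $\Lambda w=0$ has the solutions $e^{-(b_i+\sigma)t}\cos(mx)e_i$ with $\sigma^2=m^2+1$.

The exponents $b_i+\sigma$ are pairwise distinct. Indeed, $\kappa$ is transcendental, the only non-zero rational differences in $\Sigma$ are $\pm2$, and $|b_i|\le8/15$. Since the $b_i$ are distinct modulo $1$ and $\sqrt{m^2+1}-m\to0$, the exponents are uniformly separated. All of them have modulus at least $7/15$. We enumerate them as $\dots<\rho_{-1}<\rho_0<0<\rho_1<\dots$ and set
$$
c_0:=0,\qquad c_j:=(\rho_j+\rho_{j+1})/2,\quad j\ne0.
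$$
The spaces with $\phi(t)=c_it$ for $t\le0$ and $\phi(t)=c_jt$ for $t\ge0$ are denoted by $X_{i,j}$ and $Y_{i,j}$, and $X_j:=X_{j,j}$, $Y_j:=Y_{j,j}$. Thus, for large $N$, the elements of $X_{-N,N}$ decay rapidly at both ends.

All linear operators below have the form $\Delta-A(t,x)D$, where $A$ is bounded, continuous, and smooth in $\Omega$. The distance between two operators is the sup-norm of the difference of their coefficients. The linearization of \eqref{1.1} at a function $u$ is $L_u:=\Delta-\partial_qF(t,x,Du)D$.

\begin{definition}
An operator is \emph{regular} if it equals $\Gamma\Lambda\Gamma^{-1}-AD$, where $\Gamma(t)$ is a smooth matrix with $|\Gamma^{\pm1}|,|\Gamma'|,|\Gamma''|\le K_0$, and $|A|\le\delta_*$. The constant $K_0$ is fixed in Section \ref{s2} and $\delta_*=\delta_*(K_0)$ is given by Lemma \ref{LemA.1}. An operator is \emph{admissible} if it equals $M-A'D$, where $M$ is regular and $A'\to0$ as $|t|\to\infty$.
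\end{definition}

According to the Appendix, regular operators are invertible on every $X_j$. Admissible operators are Fredholm of index $i-j$ on $X_{i,j}$, and their range can be complemented by test functions supported in any given disc. We also use the unique continuation theorem \cite{Ar}: a smooth vector function which satisfies $|\Delta w|\le C|Dw|$ locally in $\Omega$ and vanishes on a non-empty open set is identically zero. Nonlinear equations are solved by means of the following fact.

\begin{lemma}\label{Lem.N}
Let $\Cal N$ be a map between Banach spaces and let $\Cal L$ be a bounded linear operator with a right inverse $\Cal R$ of norm at most $K$. If $\Cal N-\Cal L$ has Lipschitz constant at most $1/(2K)$ on the ball of radius $2K\|\Cal N(0)\|$ about the origin, then $\Cal N$ has a zero in this ball.
\end{lemma}
Indeed, $h\mapsto h-\Cal N(\Cal Rh)$ is a contraction of the ball of radius $2\|\Cal N(0)\|$.

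\begin{definition}
Given smooth $u,w_1,\dots,w_l$ satisfying the Neumann condition, we set $u_\xi:=u+\sum\xi^iw_i$ and expand pointwise:
$$
\Delta u_\xi-F(t,x,Du_\xi)=\zeta_0+\zeta_1\xi+\dots+\zeta_l\xi^l+O(\xi^{l+1}).
$$
The functions $\zeta_i$ are the \emph{defects}. If they all vanish and $w_1\not\equiv0$, we call $(u;w_1,\dots,w_l)$ an \emph{$l$-jet}.
\end{definition}
Note that
\begin{equation}\label{1.4}
\zeta_i=L_uw_i-G_i,\qquad i\ge1,
\end{equation}
where $G_1=0$ and $G_i$ is a polynomial in $Dw_1,\dots,Dw_{i-1}$ without constant and linear terms. Its coefficients are derivatives of $F$ at $Du$ and are therefore bounded.

\begin{definition}
An open disc $W\subset\subset\Omega$ of diameter less than $1$ is a \emph{window} of $u$ if, for some $d>0$,
$$
|Du(t,x)-Du(t+n,x)|\ge d,\qquad (t,x)\in W,\quad n\in\Z\setminus\{0\}.
$$
It \emph{avoids} a function $u'$ if also $|Du(t,x)-Du'(t+n,x)|\ge d$ on $W$ for all $n\in\Z$.
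\end{definition}

\begin{lemma}\label{Lem.P}
Let $W$ be a window of $u$, let $\zeta_0,\dots,\zeta_l\in C_0^\infty(W)$ and, if $l\ge1$, let $w_1\ne0$ on $\overline W$. There is $P\in\Cal F$ such that passing from $F$ to $F+P$ subtracts $\zeta_i$ from the defects of $(u;w_1,\dots,w_l)$, and $\|P\|_{C^r}\le C_r\max\|\zeta_i\|_{C^r}$. The constants depend only on $d$, $\min_{\overline W}|w_1|$ and bounds for the derivatives of $u,w_i$ on $W$. If $\zeta_0=\zeta_1=0$, the operator $L_u$ does not change.
\end{lemma}
\begin{proof}
Let $\beta(t,x,q)$ be a smooth function of $q-Du(t,x)$ which equals $1$ for $|q-Du|\le d/4$ and vanishes for $|q-Du|\ge d/2$. For $(t,x)\in W$, we set
$$
P:=\beta\sum_{i=0}^la_i(t,x)s^i,\qquad s:=(q_0-u)\cdot w_1/|w_1|^2,
$$
and extend $P$ by zero and by periodicity. At $q=Du_\xi$ we have $s=\xi+O(\xi^2)$. So the condition $\sum a_is^i=\sum\zeta_i\xi^i+O(\xi^{l+1})$ is a triangular system for the $a_i$ with unit diagonal. Since $W$ is a window, $P$ vanishes near the rest of the graph of $Du$.
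\end{proof}

We refer to this operation as \emph{removing the defects}. For $l=0$ it does not change the $q$-derivatives of $F$ along $Du$. Similarly, for a matrix $p\in C_0^\infty(W)$, the perturbation
\begin{equation}\label{1.5}
P:=\beta\,p(t,x)(q-Du)
\end{equation}
preserves $u$ and replaces $L_u$ by $L_u-pD$. Both perturbations vanish near the graphs of the functions avoided by $W$.

In the limit procedures below, the defects tend to zero in a fixed finite-dimensional subspace of $C_0^\infty(W)$. Then $u$ and $w_i$ remain bounded in every $C^r(\overline W)$ by interior regularity, and $P\to0$ in $C^\infty$.

\section{The model system and its neighborhood}\label{s2}
In this section, we construct a system $F_0$ and the neighborhood $\Cal U$ of it. We split the unknown as
$$
u=(v,z,y,y_1,y_2,y_3)\in\R^6\times\R\times\R\times(\R^2)^3
$$
and denote the corresponding blocks of $\Lambda$ by $\Lambda_v$, $\Delta-1$, $\Lambda_y$ and $\Lambda_p$, $p=1,2,3$. The component $v$ supplies a connected family of solutions. The component $z$ makes a single pulse, during which the equations for the other components are modified.

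\emph{The component $v$.} Let $S=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on $\T^2$. Its eigenvalues are $e^{\pm\kappa}$. By the Whitney theorem, its mapping torus embeds in $\R^6$. We write the embedding as $E(t,\theta)$, where $E(t+1,\theta)=E(t,S\theta)$. Let $\partial_s,\partial_u$ be the derivatives along the stable and unstable eigenvectors. Then $e^{\kappa t}\partial_sE$ and $e^{-\kappa t}\partial_uE$ are independent vector functions on the mapping torus. Their orthogonal complement is a stably trivial bundle of rank $4$ over a $3$-manifold, so it is trivial. Hence they are the first two columns of a smooth invertible matrix $\Phi(t,\theta)$ with $\Phi(t+1,\theta)=\Phi(t,S\theta)$.

We define $Q_i(t,\theta)$ by $\Phi\Lambda_v\Phi^{-1}=\Delta-Q_0-Q_1\Dt$. By the choice of $b_1,b_2$, this operator annihilates $\partial_\theta E$. For $v$ near the torus $E(t,\T^2)$, let $\theta(t,v)$ be the parameter of the nearest point. The first equation is
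\begin{equation}\label{2.1}
\Delta v=\Dt^2E+Q_0(v-E)+Q_1(\Dt v-\Dt E),
\end{equation}
where $E$, its derivatives and $Q_i$ are evaluated at $(t,\theta(t,v))$. This equation is $1$-periodic and has the solutions $E(\cdot,\theta)$, $\theta\in\T^2$. Its linearization at $E(\cdot,\theta)$ is exactly $\Phi\Lambda_v\Phi^{-1}$, since the variation of $\theta(t,v)$ is multiplied by $\Phi\Lambda_v\Phi^{-1}\partial_\theta E=0$.

The remaining equations are written for $|t|\le1/2$ and extended periodically. We fix a non-zero function $\chi\ge0$ in $C_0^\infty(-1/4,1/4)$ and a smooth monotone function $\eta$ with $\eta=0$ for $t\le-1/5$ and $\eta=1$ for $t\ge1/5$.

\emph{The component $z$.} Let $z^*:=\frac12e^{-|\cdot|}*\chi$ and $\bar z:=\frac12e^{-1/2}\int\chi$. Then $z^*>\bar z$ for $|t|\le1/4$ and $z^*<\bar z$ for $|t|\ge3/4$. Let the smooth function $\Theta(z)$ pass from $0$ to $1$ in a sufficiently small neighborhood of $\bar z$. The equation
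\begin{equation}\label{2.2}
(\Delta-1)z=-\chi(t)\Theta(z)
\end{equation}
has the solutions $0$ and $z^*$, and its linearization at both is $\Delta-1$.

\emph{The components $y$ and $y_p$.} Let $\psi(t)>0$ be smooth and equal to $e^{-b_8t-|t|}$ for $|t|\ge1/5$. Let $B_p=\operatorname{diag}(b_p',b_p'')$ be the block of $B$ which corresponds to $y_p$, let $R(\alpha)$ be the rotation by the angle $\alpha$, and set
$$
\Psi_{p,\alpha}(t):=e^{-B_pt}R(\alpha\eta(t)),\qquad \Lambda_{p,\alpha}:=\Psi_{p,\alpha}(\Delta-1)\Psi_{p,\alpha}^{-1}.
$$
Then $\Lambda_{p,\alpha}=\Lambda_p$ for $|t|\ge1/5$. With $\theta=\theta(t,v)$, the last equations are
\begin{align}
\Lambda_yy&=\Theta(z)\alpha_0(\theta)\Big[\frac{\Lambda_y\psi}{\psi}\,y+\chi(t)\Big(\frac{y^2}{\psi^2}-h(\theta)\Big)\Big],\label{2.3}\\
\Lambda_py_p&=\Theta(z)\big(\Lambda_p-\Lambda_{p,\alpha_p(\theta)}\big)y_p.\label{2.4}
\end{align}
To specify the smooth functions $\alpha_p$ and $h$, we fix four open discs $D_0,\dots,D_3\subset\T^2$ with disjoint closures. Each $\alpha_p$ vanishes on the discs other than $D_p$, and $\alpha_0=1$ on $D_0$. For $p\ge1$, the function $\alpha_p$ has values in $[0,\pi]$ and equals $0$ and $\pi$ on two non-empty open subsets of $D_p$. Finally, $|h|\le\xi_0^2/2$, and $h=\pm\xi_0^2/2$ on two non-empty open subsets of $D_0$. The small number $\xi_0$ is chosen below.

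The solutions of interest are close to the functions
$$
O_0:=(E(t,0),0,0,0),\qquad U_{\theta,\xi}:=(E(t,\theta),z^*,\xi\psi,0),
$$
where either $\theta\in D_0$ and $|\xi|\le\xi_0$, or $\theta\in D_1\cup D_2\cup D_3$ and $\xi=0$. Cutting off \eqref{2.1}--\eqref{2.4} outside a neighborhood of the closure of their graphs, we obtain $F_0\in\Cal F$. Its linearization at $U_{\theta,\xi}$ has the form
\begin{equation}\label{2.5}
M^0_\theta-K_{\theta,\xi},\qquad M^0_\theta:=\Gamma_\theta\Lambda\Gamma_\theta^{-1},\quad\Gamma_\theta:=\operatorname{diag}(\Phi(\cdot,\theta),I),
\end{equation}
where $K_{\theta,\xi}$ is a first order operator whose coefficients vanish for $|t|\ge1/4$. The linearization at $O_0$ is $M_0^0$.

We note that $\Lambda_{p,\pi}=\Gamma\Lambda_p\Gamma^{-1}$, where the matrix $\Gamma=e^{-B_pt}R(\pi\eta)e^{B_pt}$ equals $\pm I$ for $|t|\ge1/5$. We fix $K_0$ so large that the matrices $\Gamma_\theta$, also with this block inserted, are allowed in the definition of a regular operator.

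\begin{lemma}\label{Lem.rot}
The operators $\Lambda_{p,\alpha}$ are invertible on $X_0$. For every $j\ne0$, there is $p$ such that $\Lambda_{p,\alpha}$ is invertible on $X_j$ for $\alpha\in[0,\pi]\setminus\{\pi/2\}$. For $\alpha=\pi/2$, its kernel is spanned by one function $w$, and $(\partial_\alpha\Lambda_{p,\alpha})w$ is not in its range.
\end{lemma}
\begin{proof}
The intervals $I_p:=(b_p',b_p'')$ have length $2/5$ and their union is $(-8/15,8/15)$. The gaps of $\Sigma$, apart from $(-1,1)$, have lengths in $[\sqrt2-1,1)$. Hence, for fixed $p$, the intervals $\sigma+I_p$, $\sigma\in\Sigma$, are disjoint, and their union over all $p$ and $\sigma$ is $\{|c|>7/15\}$. This set contains $c_j$ exactly when $j\ne0$.

The operators have index zero, so it is enough to find their kernels. The Fourier modes of a solution are combinations of the functions $\Psi_{p,\alpha}a_\sigma e^{-\sigma t}\cos mx$, $a_\sigma\in\R^2$. For a solution in $X_j$, the $i$th entry of $a_\sigma$ vanishes if $b_i+\sigma>c_j$, and the $i$th entry of $R(\alpha)a_\sigma$ vanishes if $b_i+\sigma<c_j$. So $a_\sigma=0$ unless $c_j\in\sigma+I_p$. In that case the conditions are $a_\sigma\in\R e_1$ and $R(\alpha)a_\sigma\in\R e_2$. This gives all assertions except the last one.

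Let $c_j\in\sigma+I_p$ and $w_\alpha:=\Psi_{p,\alpha}e_1e^{-\sigma t}\cos mx$. Assume that $(\partial_\alpha\Lambda_{p,\alpha})w_\alpha=\Lambda_{p,\alpha}\tilde w$ at $\alpha=\pi/2$ for some $\tilde w\in X_j$. Then $\partial_\alpha w_\alpha+\tilde w$ solves the homogeneous equation. Since $\partial_\alpha w_\alpha=0$ for $t\le-1/5$, this solution has $a_\sigma\in\R e_1$. So, for $t\ge1/5$, it contains no term $e_1e^{-(b_p'+\sigma)t}\cos mx$. But $\partial_\alpha w_\alpha$ contains this term and $\tilde w\in X_j$ does not, which is a contradiction.
\end{proof}

From now on, two functions are called $\eb$-close if $|Du-Du'|\le\eb$ on $\overline\Omega$.

\begin{proposition}\label{Prop.U}
There are $\eb_0>0$ and an open $C^1$-neighborhood $\Cal U$ of $F_0$ such that the following holds for every $F\in\Cal U$.

1. Exactly one solution $O$ is $\eb_0$-close to $O_0$. It is $1$-periodic and $L_O$ is regular.

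2. For $\theta\in D_1\cup D_2\cup D_3$, exactly one solution $u_{\theta,0}$ is $\eb_0$-close to $U_{\theta,0}$. For $\theta\in D_0$ and $|\xi|\le\xi_0$, exactly one function $u=u_{\theta,\xi}\in X^\infty$ is $\eb_0$-close to $U_{\theta,\xi}$ and satisfies
\begin{equation}\label{2.6}
\Delta u-F(t,x,Du)=g\,\chi(t)e_8,\qquad y(0,0)=\xi\psi(0),
\end{equation}
for some number $g=g(\theta,\xi)$. Here $\chi$ is not extended periodically. The pair $(u,g)$ is $C^1$ in $\xi$, and $|g-h(\theta)+\xi^2|\le\xi_0^2/4$.

3. The number $g$ and the function $u_{\theta,\xi}\in C^1_{loc}$ depend continuously on $(\theta,\xi)$. If $S^n\theta\to0$ as $n\to\pm\infty$, then $u_{\theta,\xi}-O\in X_0$.

4. Let $u$ be $2\eb_0$-close to $U_{\theta,\xi}$. Then $u$ determines $\theta$, and $L_u$ is within $\delta_*$ of \eqref{2.5}. Moreover, $z>\bar z+\eb_0$ for $|t|\le1/4$ and $z<\bar z-\eb_0$ for $|t|\ge3/4$.
\end{proposition}
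\begin{proof}
For $\theta\notin D_0$, the function $U_{\theta,0}$ solves the model system. By Lemmas \ref{LemA.1}, \ref{LemA.2} and \ref{Lem.rot}, the operator \eqref{2.5} is invertible on $X^\infty$, uniformly in $\theta$. The same is true at $O_0$.

For $\theta\in D_0$ and $F=F_0$, the function $U_{\theta,\xi}$ solves \eqref{2.6} with $g=h(\theta)-\xi^2$. The linearization of \eqref{2.6} in $(u,g)$ is block triangular. Its $(y,g)$-block is independent of $\theta$ and $h$, and is invertible for $\xi=0$ by Lemma \ref{LemA.4}. We choose $\xi_0$ so that it remains invertible for $|\xi|\le\xi_0$.

We now take $\eb_0$ small and then $\Cal U$ small. Lemma \ref{Lem.N} gives the existence and the estimate for $g$. The same Lipschitz estimate gives the uniqueness, and the implicit function theorem gives the smoothness in $\xi$. The periodicity of $O$ and the continuity in $(\theta,\xi)$ follow from uniqueness and local compactness. If $S^n\theta\to0$, every local limit of $u_{\theta,\xi}(\cdot+n)$ as $|n|\to\infty$ is a solution $\eb_0$-close to $O_0$, so it equals $O$. The last assertion holds for small $\eb_0$ and $\Cal U$, because $S$ is expansive and $z^*$ satisfies the strict inequalities stated above.
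\end{proof}

A solution $u\ne O$ with $u-O\in X_0$ is called \emph{homoclinic}. Its linearization is admissible.

\begin{remark}\label{Rem.W}
Let $u$ and $u'$ be homoclinic solutions which are not integer shifts of each other, and let $L_uw=0$, $w\not\equiv0$. Then $u$ has a window which avoids $u'$ and on whose closure $w\ne0$. Indeed, by unique continuation, two different solutions differ on a dense open set, and $w\neq0$ on such a set. We first take a closed disc on which $u\ne O$. Only finitely many shifts of $u$ and $u'$ come near $u$ there, and these are excluded by shrinking the disc.
\end{remark}

\section{Homoclinic tangencies at every gap of the spectrum}\label{s3}
In this section, we construct homoclinic solutions whose linearization has a kernel in a prescribed space $X_j$. For $j=0$ this is a homoclinic tangency in the usual sense. In general, an element of the kernel enters along the exponents less than $c_j$ and leaves along those greater than $c_j$.

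\begin{theorem}\label{Th.tan}
Let $F\in\Cal U$, $j\in\Z$, and let $J\subset\Z\setminus\{j\}$ be finite. Let $u^-$ be a homoclinic solution or $O$. There is an arbitrarily $C^\infty$-small perturbation of $F$, vanishing near the graphs of $Du^-$ and $DO$, after which \eqref{1.1} has a homoclinic solution $u^+$ with the following properties: it is not an integer shift of $u^-$, the kernel of $L_{u^+}$ in $X_j$ is one-dimensional, and $L_{u^+}$ is invertible on $X_i$ for all $i\in J$.
\end{theorem}
\begin{proof}
Only finitely many integer shifts of $u^-$ have $z\ge\bar z$ somewhere in $|t|\le1/4$. Hence, there is a finite set $\Cal E\subset\T^2$ such that $u_{\theta,\xi}$ is not an integer shift of $u^-$ for $\theta\notin\Cal E$.

The linearization at $u_{\theta,\xi}$ can be written as $M-K$, where $K=K_{\theta,\xi}$ and $M$ is regular. Let $Y'$ be the space of continuous functions vanishing for $|t|\ge1/4$. With $M^{-1}$ taken on $Y_j$, we set
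$$
\Cal T_{\theta,\xi}:=KM^{-1}:Y'\to Y'.
$$
By Lemma \ref{LemA.1}, this operator is compact and norm continuous in $(\theta,\xi)$. The kernel of $M-K$ in $X_j$ is $M^{-1}\ker(I-\Cal T)$.

\begin{lemma}\label{Lem.deg}
There are $\theta_*\notin\Cal E$ and $\xi_*$ such that $u_*:=u_{\theta_*,\xi_*}$ solves \eqref{1.1} and $L_{u_*}w_*=0$ for some non-zero $w_*\in X_j$.
\end{lemma}
\begin{proof}
Let $j\ne0$ and let $p$ be given by Lemma \ref{Lem.rot}. We join a point $\theta_0$ with $\alpha_p=0$ to a point $\theta_1$ with $\alpha_p=\pi$ by a path in $D_p\setminus\Cal E$, and compare the Leray--Schauder indices of $I-\Cal T$ at its ends.

At $\theta_0$ we have $K=0$, so the index is $+1$. At $\theta_1$ we deform $M$ linearly to $M^0_{\theta_1}$. Both $M$ and $M-K$ remain regular, by the remark after \eqref{2.5}, so the index does not change. We then decrease the angle $\alpha$ in $K$ from $\pi$ to $0$. By Lemma \ref{Lem.rot}, the invertibility is lost exactly once, with a one-dimensional kernel and transversally. At such a crossing the index changes sign, since the scalar function given by the Lyapunov--Schmidt reduction has a simple zero (see also \cite{FP}). Thus, the index at $\theta_1$ is $-1$, and $I-\Cal T$ has a kernel somewhere on the path.

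Let $j=0$. By Proposition \ref{Prop.U}, the continuous function $\max_{|\xi|\le\xi_0}g(\theta,\xi)$ takes both signs on the connected set $D_0\setminus\Cal E$. So it vanishes at some $\theta_*$. Since $g(\theta,\pm\xi_0)<0$, the maximum is attained at an interior point $\xi_*$, where $g=\partial_\xi g=0$. Then $u_*$ is a solution, and $w_*:=\partial_\xi u\ne0$ is a bounded solution of $L_{u_*}w=0$. It belongs to $X_0$ by Lemma \ref{LemA.2}.
\end{proof}

We now replace $u_*$ by a homoclinic solution. By unique continuation, there is a disc $W\subset\{|t|<1/4\}$ which avoids $u^-$ and on whose closure $w_*\ne0$. By the last assertion of Proposition \ref{Prop.U}, it is a window, with a uniform constant, of every function $2\eb_0$-close to some $U_{\theta,\xi}$. Lemma \ref{LemA.2} gives a finite-dimensional space $Z\subset C_0^\infty(W)$ with $L_{u_*}X_i+Z=Y_i$ for $i=0$ and $i=j$.

The points homoclinic to $0$ are dense in $\T^2$. We take such points $\theta_n\to\theta_*$ and set $u_n:=u_{\theta_n,\xi_*}$. For large $n$, the operators
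\begin{equation}\label{3.1}
X_i\times Z\ni(w,\zeta)\mapsto L_{u_n}w-\zeta\in Y_i,\qquad i=0,j,
\end{equation}
have uniformly bounded right inverses. Indeed, the substitution $w=M^{-1}(h+h')$, $h'\in Y'$, with $M^{-1}$ taken on $Y_i$, reduces the equation $L_{u_n}w-\zeta=h$ to
$$
(I-\Cal T_{\theta_n,\xi_*})h'-\zeta=KM^{-1}h.
$$
The operators on the left converge in norm to a Fredholm operator from $Y'\times Z$ onto $Y'$.

The defect of $u_n$ tends to zero in $Y_0$. By Lemma \ref{Lem.N}, we can change $u_n$ by $o(1)$ in $X_0$ so that its defect belongs to $Z$ and still tends to zero. This preserves the property of \eqref{3.1}. The coefficients of $L_{u_n}$ are bounded and converge locally, so $L_{u_n}w_*\to0$ in $Y_j$. Hence, there are $w_n\to w_*$ in $X_j$ such that $L_{u_n}w_n\in Z$ tends to zero. For large $n$, we remove these two defects by Lemma \ref{Lem.P}. We obtain a homoclinic solution $u^+$ whose window $W$ avoids $u^-$, and a function $w\in X_j$ with $Lw=0$ and $w\ne0$ on $\overline W$, where $L:=L_{u^+}$.

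Next, we arrange that $w\notin X_i$ for $i\in J$. We enlarge $Z$ so that the map $(w,\zeta)\mapsto Lw-\zeta$ is surjective in the space $X_j$ and in each of the spaces $X_i\cap X_j$. By the index formula, its kernels there have dimensions $\dim Z$ and $\dim Z-|i-j|$ respectively. So the first kernel contains pairs $(\tilde w,\zeta)$, arbitrarily close to $(w,0)$, which lie in none of the others. We remove the defect $\zeta$ and rename $\tilde w$ as $w$. It remains to use the following lemma.

\begin{lemma}\label{Lem.ker}
Let $L$ be admissible, $Lw=0$, and $w\ne0$ on the closure of a disc $W$. Consider finitely many spaces, each of which is either some $X_i$ or a space $X_{i+1,i}$ containing $w$. There is an arbitrarily $C^\infty$-small matrix $p\in C_0^\infty(W)$ such that $pDw=0$ and the kernel of $L-pD$ in each of these spaces is contained in $\R w$.
\end{lemma}
\begin{proof}
Suppose that one of the kernels contains $w'\notin\R w$. Then its dimension exceeds the index, so the range of $L$ is a proper subspace. The vectors $Dw$ and $Dw'$ are linearly independent at some point of $W$. Otherwise $Dw'=\lambda Dw$ on $W$ for a function $\lambda$. Differentiating $w'=\lambda w$, we see that $\lambda$ is constant, which contradicts unique continuation.

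By Lemma \ref{LemA.2}, there is a test function $\zeta$ supported near this point and lying outside the range of $L$. We choose $p$ with $pDw=0$ and $pDw'=\zeta$. Let $\Pi$ be the projection to the cokernel. By the Lyapunov--Schmidt reduction, for small $\delta\ne0$ the kernel of $L-\delta pD$ is isomorphic to the kernel of $\Pi pD|_{\ker L}+O(\delta)$. So its dimension is smaller than that of $\ker L$. The dimensions of the other kernels do not increase, and finitely many such steps give the assertion.
\end{proof}

We apply the lemma to the spaces $X_i$, $i\in J\cup\{j\}$, and use the perturbation \eqref{1.5}. Since the index on $X_i$ is zero, Theorem \ref{Th.tan} is proved.
\end{proof}

\section{Tangencies of high order with fast decay}\label{s4}
In this section, we glue the homoclinic solutions of Theorem \ref{Th.tan} one after another. Each gluing improves the decay of one term of a jet by one exponent.

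\begin{theorem}\label{Th.jet}
Let $l,N\ge1$. For a $C^\infty$-dense set of $F\in\Cal U$, there is an $l$-jet $(u;w_1,\dots,w_l)$ such that $u$ is homoclinic, all $w_i$ belong to $X_{-N,N}$, and the kernel of $L_u$ in $X_0$ is $\R w_1$.
\end{theorem}
\begin{proof}
The main step is the following lemma.

\begin{lemma}\label{Lem.step}
Let $F\in\Cal U$ and $|a|,|j|<N$. Let $(u;w_1,\dots,w_l)$ be an $l$-jet with homoclinic $u$, with $w_1,\dots,w_{l-1}\in X_{-N,N}$ and with $w_l\in X_{a,j-1}$. After an arbitrarily $C^\infty$-small perturbation of $F$, there is such a jet with $w_l\in X_{a,j}$. Similarly, $X_{j+1,a}$ can be improved to $X_{j,a}$.
\end{lemma}
\begin{proof}
The second assertion is proved like the first one, with the direction of $t$ reversed. For the first one we may assume that
\begin{equation}\label{4.1}
w_l\notin X_{a,j}.
\end{equation}
We apply Theorem \ref{Th.tan} with $u^-=u$ and $J=\{j-1,N\}$, which leaves the given jet intact. Let $L^+:=L_{u^+}$ and let $w^+$ span its kernel in $X_j$.

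By Remark \ref{Rem.W}, there are windows $W$ of $u$ and $W^+$ of $u^+$, each avoiding the other solution, with $w_1\ne0$ on $\overline W$ and $w^+\ne0$ on $\overline{W^+}$. By Lemma \ref{LemA.2}, we can choose finite-dimensional spaces $Z\subset C_0^\infty(W)$ and $Z^+\subset C_0^\infty(W^+)$ such that $Z$ together with the range of $L_u$ spans each of $Y_0$, $Y_{-N,N}$, $Y_{a,j-1}$, and $L^+X_0+Z^+=Y_0$. We can also choose a matrix $p\in C_0^\infty(W^+)$ with
$$
\zeta^+:=pDw^+\notin L^+X_j.
$$

\emph{Step 1: gluing the solutions.} Let $\tau\to\infty$ through the integers. The defect of $u+u^+(\cdot-\tau)-O$ tends to zero in $Y_0$. We apply Lemma \ref{LemA.3} to the two half-lines meeting at $\tau/2$, and then Lemma \ref{Lem.N}. This gives
$$
u^\tau=u+u^+(\cdot-\tau)-O+o(1)\quad\text{in }X_0,
$$
with a defect which lies in $Z+Z^+(\cdot-\tau)$ and tends to zero. The discs $W$ and $W^++\tau$ are windows of $u^\tau$ with a uniform constant. We remove the defect in both of them. In the second one we also add the perturbation \eqref{1.5} with the matrix $\delta p(\cdot-\tau)$, where $|\delta|\le\delta_0$ and $\delta_0$ is arbitrarily small. Now $u^\tau$ is a homoclinic solution, with the linearization
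$$
L^\tau_\delta:=\Delta-\partial_qF(t,x,Du^\tau)D-\delta p(\cdot-\tau)D.
$$

\emph{Step 2: continuing the jet.} The operator $L^+$ is invertible on $X_N$ and $X_{j-1}$. By Lemma \ref{LemA.3}, the map $(w,\zeta)\mapsto L_0^\tau w-\zeta$, $\zeta\in Z$, therefore has right inverses on $Y_{-N,N}$ and $Y_{a,j-1}$ which are bounded as $\tau\to\infty$. A Neumann series gives such right inverses for $L^\tau_\delta$, continuous in $\delta$. Correcting $w_1,\dots,w_l$ successively by means of them, we solve
$$
L_\delta^\tau w_i^\tau=G_i^\tau+\zeta_i^\tau,\qquad \zeta_i^\tau\in Z,
$$
where $G_i^\tau$ is formed from $u^\tau,w_1^\tau,\dots,w_{i-1}^\tau$ as in \eqref{1.4}.

The coefficients of $L^\tau_\delta$ and $G_i^\tau$ are bounded and converge locally to those of $L_u$ and $G_i$, while the weighted functions $Dw_i$ vanish at infinity. By induction on $i$, we get $G_i^\tau\to G_i$ in $Y_{-N,N}$ and
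\begin{equation}\label{4.2}
w_i^\tau\to w_i\ \text{ in }X_{-N,N}\ \ (i<l),\qquad w_l^\tau\to w_l\ \text{ in }X_{a,j-1},\qquad\zeta_i^\tau\to0,
\end{equation}
uniformly in $\delta$. All these functions are continuous in $\delta$. It is now enough to find, for large $\tau$, a value of $\delta$ with $w_l^\tau\in X_{a,j}$, since the defects $\zeta_i^\tau$ can then be removed in $W$.

\emph{Step 3: choosing $\delta$.} Let $\lambda$ be a multiple of the value of one component at one point, with $\lambda(w^+)=1$. Every operator $M$ close to $L^+$ is invertible on $X_{j-1}$. Its kernel in $X_{j,j-1}$ is one-dimensional, because the index there is $1$ and the range contains all compactly supported functions. Also, the map $(v,\varrho)\mapsto(Mv-\varrho\zeta^+,\lambda(v))$ is an isomorphism of $X_j\times\R$ onto $Y_j\times\R$. We define $e\in X_{j-1}$, $v_1\in X_j$ and $\varrho_1$ by
$$
Me=\zeta^+,\qquad Mv_1=\varrho_1\zeta^+,\qquad\lambda(v_1)=1.
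$$
For $M=L^+-\delta pD$ we have $v_1=w^+$ and $\varrho_1=-\delta$. In particular, for $M$ close to $L^+$, the function $v_1-\varrho_1e$ is non-zero and spans the kernel in $X_{j,j-1}$.

We fix $t_0$ to the right of $W$. Let $M$ be the convex combination of the operator $L_\delta^\tau$, shifted to the left by $\tau$, and of $L^+-\delta pD$, with the weights $\eta(t+\tau-t_0+1)$ and $1-\eta(t+\tau-t_0+1)$. Since $Du-DO\to0$, the distance from $M$ to $L^+-\delta pD$ is as small as we wish if first $t_0$ and then $\tau$ are large. So we may fix $t_0$ such that, for all large $\tau$,
\begin{equation}\label{4.3}
|\varrho_1+\delta|\le\delta_0/2.
\end{equation}
We set
$$
V(t):=e^{c_j\tau}\eta(t+\tau-t_0)\,w_l^\tau(t+\tau)\in X_{j-1},\qquad h:=MV.
$$
The function $e^{-c_j\tau}h(\cdot-\tau)$ is the sum of $\eta(\cdot-t_0)G_l^\tau$ and of a commutator term supported near $t_0$. Since $j<N$, it follows from Step 2 that $h$ is bounded in $Y_j$, uniformly in $\tau$ and $\delta$. Hence the solution $(v_0,\varrho_0)\in X_j\times\R$ of $Mv_0=h+\varrho_0\zeta^+$, $\lambda(v_0)=0$, is bounded too. The function $V-v_0+\varrho_0e$ lies in the kernel of $M$ in $X_{j,j-1}$, so
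\begin{equation}\label{4.4}
V=v_0+sv_1-(\varrho_0+s\varrho_1)e
\end{equation}
for a number $s$ which is continuous in $\delta$.

We claim that $\min_\delta|s|\to\infty$ as $\tau\to\infty$. Otherwise, by \eqref{4.4}, $V$ is bounded in $X_{j,j-1}$ along a sequence of pairs $(\tau,\delta)$ with $\tau\to\infty$. Then $|Dw_l^\tau|\le Ce^{-c_jt}$ for $t_0+1\le t\le\tau$. By \eqref{4.2}, the same bound holds for $w_l$ and all $t\ge t_0+1$. Lemma \ref{LemA.2} then gives $w_l\in X_{a,j}$, contrary to \eqref{4.1}.

By the claim and \eqref{4.3}, for large $\tau$ the continuous function $\varrho_0/s+\varrho_1$ has opposite signs at $\delta=\pm\delta_0$. At its zero, \eqref{4.4} shows that $V\in X_j$, that is, $w_l^\tau\in X_{a,j}$. The total perturbation of $F$ made in Steps 1--3 is $O(\delta_0)+o(1)$ in every $C^r$. Lemma \ref{Lem.step} is proved.
\end{proof}

We next observe that Lemma \ref{Lem.ker} can be applied to $L_u$ and $w=w_1$ without destroying a jet. Indeed, the perturbation \eqref{1.5} only creates the small defects $-pDw_i$, $i\ge2$, and their removal does not change the linearization. This gives the last assertion of the theorem once the others are known.

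We prove the others by induction on $l$, for all $N$ at once. For $l=1$, we take a homoclinic solution from Theorem \ref{Th.tan}. The operator $L_u$ has index $1$ on $X_{1,0}$, so its kernel there contains some $w_1\ne0$.

For $l\ge2$, we take an $(l-1)$-jet in $X_{-N-1,N+1}$. By the above observation, we may assume that the kernel of $L_u$ in $X_{1,0}$ is $\R w_1$. Then $L_u$ maps $X_{1,0}$ onto $Y_{1,0}$, and the equation $L_uw_l=G_l$ has a solution $w_l\in X_{1,0}$.

In both cases, finitely many applications of Lemma \ref{Lem.step}, with $N+1$ in place of $N$, bring $w_l$ first to $X_{1,N}$ and then to $X_{-N,N}$. Theorem \ref{Th.jet} is proved.
\end{proof}

\section{Horseshoes and the topological entropy}\label{s5}
In this section, we complete the proof of Theorem \ref{Th.main}. We begin with a statement which holds, with the same proof, in the strip and in $\R\times\T^3$.

We fix $r\ge2$, $l:=4r$, $\nu>0$ and a smooth compactly supported function $\zeta\not\equiv0$. Suppose that, for all large integers $\tau$, we have a $\tau$-periodic equation $\Delta u=F^\tau(t,x,Du)$ and a $\tau$-periodic solution $u^\tau$ with the following properties, uniformly in $\tau$.

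(i) The $q$-derivatives of $F^\tau$ of orders $1,\dots,l+1$ are bounded.

(ii) There are functions $w_i^\tau$ with $|Dw_i^\tau|+|\Delta w_i^\tau|\le Ce^{-\nu|t|}$ such that the defects of $(u^\tau;w_1^\tau,\dots,w_l^\tau)$ vanish for $|t|\le\tau/3$, and $|w_1^\tau|\ge c>0$ on the support of $\zeta$.

(iii) The operator
\begin{equation}\label{5.1}
X^\infty\times\ell^\infty\ni(w,(a_n))\mapsto L_{u^\tau}w-\sum_na_n\zeta(\cdot-n\tau)\in Y^\infty
\end{equation}
has a bounded right inverse.

Let $\beta_T(t)$ denote a cut-off function which equals $1$ for $|t|\le T$, vanishes for $|t|\ge T+1$, and has derivatives bounded independently of $T$. We set
\begin{equation}\label{5.2}
\eb:=e^{-\nu\tau/(4l+4)},\qquad\mu:=\eb^2,\qquad v(\xi):=\beta_{\tau/4}\sum_{i=1}^l\xi^iw_i^\tau.
\end{equation}
For every sequence $\xi_n\in\pi\mu\Z\cap[-\eb,\eb]$, we define
$$
U:=u^\tau+\sum_nv(\xi_n)(\cdot-n\tau),\qquad \omega_n:=\partial_\xi v(\xi_n)(\cdot-n\tau).
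$$

\begin{proposition}\label{Prop.H}
Let $P(t,x,q)$ satisfy $|\partial_qP|\le C\mu^r$ and $|\partial_q^2P|\le C$. Assume that, for all sequences as above,
\begin{equation}\label{5.3}
P(t,x,DU)=0,\qquad\partial_qP(t,x,DU)D\omega_n=\pm\mu^r\zeta(\cdot-n\tau).
\end{equation}
Then, for large $\tau$, every $F'$ with $\|F'-F^\tau-P\|_{C^1}\le\eb^{l+1}$ has a solution $C\eb^{2r+1}$-close to each of the functions $U$. The entropy of this family of solutions per unit length is at least $\nu/(4l+4)-o(1)$.
\end{proposition}
\begin{proof}
Let $\Cal D(\xi)$ be the defect of $u^\tau+v(\xi)$ for $F^\tau$. For $|t|\le\tau/4$ it vanishes to order $l+1$ at $\xi=0$. For the other $t$, it and its $\xi$-derivative are $O(e^{-\nu\tau/4})=O(\eb^{l+1})$. So $\Cal D=O(\eb^{l+1})$ and $\partial_\xi\Cal D=O(\eb^l)$ for $|\xi|\le\eb$. Thus, the defect of $U$ for $F'$ is $O(\eb^{4r+1})$, and $L_U\omega_n=O(\eb^{4r})$.

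Let $\Cal L:=L_U-\partial_qP\,D$ be the linearization of $F^\tau+P$ at $U$. With the signs from \eqref{5.3}, we have
$$
\Cal L\Big(w+\mu^{-r}\sum_n\pm a_n\omega_n\Big)=L_{u^\tau}w-\sum_na_n\zeta(\cdot-n\tau)+O\big(\eb\|w\|+\eb^{2r}\sup|a_n|\big).
$$
By (iii), $\Cal L$ has a right inverse on $Y^\infty$ of norm at most $K=C\eb^{-2r}$. On a ball of radius $O(K\eb^{4r+1})=O(\eb^{2r+1})$ about $U$, the equation for $F'$ differs from $\Cal L$ by a map with Lipschitz constant $O(\eb^{2r+1})=o(1/K)$. Lemma \ref{Lem.N} gives the required solution.

Each $\xi_n$ takes at least $1/(2\eb)$ values. Since $\eb^{2r+1}=o(\mu)$, solutions with different $\xi_n$ differ by at least $c\mu/2$ on the support of $\zeta(\cdot-n\tau)$. Hence, on a segment of length $m\tau$, there are at least $(2\eb)^{-m}$ solutions separated by a distance independent of $m$. So the entropy is at least $\tau^{-1}\ln\frac1{2\eb}$.
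\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
Let $H>0$ and $r\ge2$. It is enough to show that every $F\in\Cal U$ is a $C^r$-limit of systems each of which has a $C^1$-neighborhood with entropy greater than $H$. We take $l=4r$ and $N$ so large that
$$
\nu:=\min\{c_N,-c_{-N}\}>(4l+4)H.
$$
We may assume that $F$ has a jet as in Theorem \ref{Th.jet}. Let $W$ be a window of $u$ with $w_1\ne0$ on $\overline W$. The cokernel of $L_u$ in $Y_0$ is one-dimensional. By Lemma \ref{LemA.2}, there are $\zeta\in C_0^\infty(W)$ and a finite-dimensional space $Z\subset C_0^\infty(W)$ with
$$
L_uX^\infty+\R\zeta=Y^\infty,\qquad L_uX_{-N,N}+Z=Y_{-N,N}.
$$

The $\tau$-periodic function $O+\sum_n\big(\beta_{\tau/3}(u-O)\big)(\cdot-n\tau)$ has defect $o(1)$. By Lemma \ref{LemA.3}, the operator \eqref{5.1} formed with this function has a uniformly bounded right inverse which commutes with the shift by $\tau$. By Lemma \ref{Lem.N}, an $o(1)$ correction gives a $\tau$-periodic function $u^\tau$ with the defect $a_\tau\sum_n\zeta(\cdot-n\tau)$, where $a_\tau\to0$.

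The function $\hat u:=O+\beta_{\tau/3}(u^\tau-O)$ tends to $u$ uniformly in $C^1$. Solving \eqref{1.4} successively along $\hat u$, we find $w_i^\tau\to w_i$ in $X_{-N,N}$ whose defects lie in $Z$ and tend to zero.

For $u^\tau$, the inequality in the definition of a window holds on $W$ for all $n\notin\tau\Z$, with a uniform constant. So the perturbation of Lemma \ref{Lem.P} acts along $u^\tau$ only in the discs $W+n\tau$, and in the same way in each of them. We use it to remove the defects of $u^\tau$ and $w_i^\tau$. The resulting nonlinearities $F^\tau$ tend to $F$ in $C^\infty$ and satisfy (i)--(iii).

It remains to define $P$. On $W$, the function $\xi\mapsto v(\xi)\cdot w_1^\tau/|w_1^\tau|^2$ has a smooth inverse near $0$, uniformly in $\tau$. Let $\Xi(t,x,q)$ be the value of this inverse at $(q_0-u^\tau)\cdot w_1^\tau/|w_1^\tau|^2$. With the cut-off function $\beta$ of Lemma \ref{Lem.P} and a small fixed $d$, we set
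$$
P:=\mu^{r+1}\beta\,\zeta(t,x)\sin(\Xi/\mu)
$$
and extend it with period $1$. Along $U$ we have $\Xi=\xi_n$ on $W+n\tau$, so $P$ satisfies the assumptions of Proposition \ref{Prop.H}. Also $\|P\|_{C^r}\le C\mu$. Thus, $F^\tau+P\to F$ in $C^r$ and, for large $\tau$, the entropy exceeds $H$ in a $C^1$-neighborhood of $F^\tau+P$. The last assertion of the theorem follows by intersecting over $H\in\mathbb N$. Theorem \ref{Th.main} is proved.
\end{proof}

\section{Autonomous systems with a constant drift}\label{s6}
In this section, we consider equation \eqref{0.3}, where $\T^3=\R^3/(2\pi\Z)^3$. The spaces, the attractor and its entropy are defined as before, and $\Delta$ is now the Laplacian on $\R\times\T^3$.

\begin{theorem}\label{Th.aut}
For every $\gamma\in\R$, there is $f\in C^\infty(\R^{17},\R^{17})$, with $f(u)=u$ outside a ball, such that the attractor of \eqref{0.3} has infinite topological entropy.
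\end{theorem}
\begin{proof}
Let $\Cal A:=\Delta-\gamma\Dt$. We first construct a rapidly decaying solution of a linear system. The device of passing from one Fourier mode to the next is taken from counterexamples to unique continuation at infinity, see \cite{Me,FK} and also \cite{MZ,EKZ}.

\emph{Step 1: the linear system.} We fix $n$ and vectors $k_0=0,k_1,\dots,k_n\in\Z^3$ with $0<|k_i|^2-|k_{i-1}|^2\le3$. They exist by the three-square theorem. A \emph{wave} with vector $k$ and rate $m(t)$ is a multiple of $\exp(ik\cdot x-\int m\,dt)$. It solves $\Cal Aw=sw$ with the potential
\begin{equation}\label{6.1}
s=m^2+\gamma m-m'-|k|^2.
\end{equation}
For $\lambda>0$, let $m_-(\lambda)<0<m_+(\lambda)$ be the roots of $m^2+\gamma m=\lambda$.

We build $w=(w^0,w^1,w^2)\in\R\times\mathbb C^2$ and a diagonal potential $s(t)=(s_0,s_1,s_2)$, depending on small parameters $\epsilon$ and $\delta$. All changes occur on $6n+1$ \emph{active} intervals of length $1/\epsilon$. On these, the rates and cut-off functions are fixed monotone functions of the rescaled variable, constant near the ends. The active intervals are separated by \emph{idle} intervals of length at least $1/\epsilon$, where $s$ is constant.

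On the active interval centered at $0$, we take $w=(\psi,0,0)$ and $s_1=s_2=1$. Here $\psi>0$ is a wave with vector $0$ whose rate goes from $m_-(5)$ to $m_+(5)$. The potential $s_0$ is given there by \eqref{6.1} and equals $5$ everywhere else.

To the right we perform $n$ stages. Before the $i$th stage, $w$ is a single wave with vector $k_{i-1}$ and potential $5$, and one of the other complex components has potential $1$. A wave in that component with vector $k_i$ decays more slowly, since $|k_i|^2+1<|k_{i-1}|^2+5$. The stage consists of three active intervals.
\begin{itemize}
\item On the first one, we switch on the new wave by a cut-off function, with initial amplitude $\delta$ relative to the old wave. We then wait until this ratio becomes $1/\delta$.
\item On the second one, we switch off the old wave.
\item On the third one, we increase the rate of the new wave to $m_+(|k_i|^2+5)$, defining its potential by \eqref{6.1}. We also bring the potential of the other complex component monotonically to $1$.
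\end{itemize}
To the left we do the same, with $m_-$ in place of $m_+$.

The function $w$ has no zeros and satisfies
$$
|Dw|+|\Delta w|\le Ce^{-\nu|t|},\qquad\nu:=\min_\pm|m_\pm(|k_n|^2+5)|.
$$
The error $g:=(\Cal A-s)w$ comes only from the cut-off functions, and it is $O(\delta)$ relative to the dominant wave. Hence $(\Cal A-s-V)w=0$, where the real matrix $V:=g\otimes w/|w|^2$ is supported in the active intervals and $\|V\|_{C^r}\le C(n,r,\epsilon)\delta$. For small $\epsilon$, the potential $s$ is bounded independently of the parameters and $s_1,s_2\ge1/2$. It takes the same constant value near $+\infty$ and $-\infty$.

\emph{Step 2: the horseshoe.} By the maximum principle, $\Cal A-s_1$ and $\Cal A-s_2$ are invertible on $X^\infty$, uniformly in $\delta$. The operator $\Cal A-s_0$ does not depend on $\delta$ and is covered by Lemma \ref{LemA.4}. So, for small $\delta$, the range of $\Cal A-s-V$ and the function $\zeta:=(\chi,0,0)$ span $Y^\infty$.

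We restrict $s$ and $V$ to $|t|\le\tau/2$ and extend them $\tau$-periodically. By Lemma \ref{LemA.3}, this linear equation satisfies (i)--(iii) of Section \ref{s5}, with $u^\tau=0$, $w_1^\tau=w$ and $w_i^\tau=0$ for $i\ge2$. Let $P$ be the $\tau$-periodic extension of
$$
P(t,w):=\mu^{r+1}\zeta(t)\sin\frac{w^0}{\mu\psi(t)},
$$
where $w$ is now the unknown. By Proposition \ref{Prop.H}, the system
\begin{equation}\label{6.2}
\Cal Aw=sw+Vw+P(t,w)
\end{equation}
has a family of solutions with $|w|\le1$ and with entropy at least $\nu/(16r+4)-o(1)$.

\emph{Step 3: eliminating $t$ and $x$.} We divide the circle $\R/2\pi\Z$ into $12n+2$ arcs of equal length $c$. They correspond to the active and idle intervals of one period. Consider the equation $\varphi'=a(\varphi)$, where $a=c\epsilon$ on the active arcs. On an idle arc, we take $a=c\epsilon(1-\lambda b(\varphi))$, where $0\le b\le1$ is a fixed bump function equal to $1$ on a subarc. As $\lambda$ runs through $[0,1)$, the time of crossing this arc runs through $[1/\epsilon,\infty)$. So we can arrange that a solution $\varphi(t)$ crosses each arc exactly during the corresponding interval.

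As a function of $\varphi$, the pair $\sigma:=(e^{i\varphi},s)\in\mathbb C\times\R^3$ is bounded in $C^{r+2}$ uniformly in $\epsilon,\delta,\tau$. Therefore,
$$
\Cal A\sigma=(a\partial_\varphi)^2\sigma-\gamma a\partial_\varphi\sigma
$$
is a function of $\varphi$ with $C^r$-norm $O(\epsilon)$. For fixed $\epsilon$ and $|w|\le2$, the term $Vw+P$ is a function of $(\varphi,x,w)$ whose $C^r$-norm is small if $\delta$ is small and $\tau$ is then large. The variable $x$ is recovered from $e:=(e^{ix_1},e^{ix_2},e^{ix_3})$, which solves $\Cal Ae=-e$.

We extend these functions from the circle and the torus by fixed cut-off functions. Every solution of \eqref{6.2} with $|w|\le1$ then gives a solution of an autonomous system
\begin{equation}\label{6.3}
\Cal A(e,\sigma,w)=(-e,\,0,\,sw)+\tilde f(e,\sigma,w).
\end{equation}
Choosing $n$, $\epsilon$, $\delta$ and $\tau$ in this order, we make the entropy arbitrarily large and $\tilde f$ arbitrarily small in any given $C^r$. The solutions remain in a fixed ball.

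Finally, we add a scalar unknown $\rho$ with $\Cal A\rho=0$. Let $\vartheta_m(\rho)$ be smooth functions with disjoint compact supports and $\vartheta_m(1/m)=1$. We choose $\tilde f_m$ as above, with entropy greater than $m$ and $\|\vartheta_m\tilde f_m\|_{C^m}\le2^{-m}$, and replace $\tilde f$ in \eqref{6.3} by the smooth function $\sum\vartheta_m\tilde f_m$. The resulting system has $6+5+5+1=17$ real components, and its solutions with $\rho\equiv1/m$ have entropy greater than $m$. It remains to make the nonlinearity equal to $u$ outside a large ball. Theorem \ref{Th.aut} is proved.
\end{proof}

\section{Appendix. Uniform linear estimates in weighted spaces}\label{sA}
In this Appendix, we prove the linear results used above. The essential point of the first one is that $\delta_*$ does not depend on $j$.

\begin{lemma}\label{LemA.1}
For every $K_0$, there are $\delta_*,C>0$ such that every regular operator $M$ is an isomorphism $X_j\to Y_j$ and $X_j^\infty\to Y_j^\infty$ with $\|M^{-1}\|\le C$, for all $j\in\Z$. The operator $DM^{-1}:Y'\to Y_j$ is compact, where $Y'$ consists of the continuous functions vanishing for $|t|\ge1/4$. It is norm continuous under locally uniform convergence of the coefficients of regular operators.
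\end{lemma}
\begin{proof}
For $M=\Lambda$, it is enough to consider the scalar operator $\Delta-1$ with the weight $e^{ct}$, $c=c_j-b_i$. The distance from $c$ to $\Sigma$ is at least a fixed number $d_0>0$. For $\sigma\in\Sigma$, we set $k_\sigma(t):=e^{-\sigma t}1_{t>0}$ if $\sigma>c$, and $k_\sigma(t):=-e^{-\sigma t}1_{t<0}$ if $\sigma<c$. The $m$th cosine coefficient of a solution of $(\Delta-1)w=h$ of order $e^{-ct}$ is necessarily $g_m*h_m$, where
$$
g_m=\frac{k_{-\sigma}-k_\sigma}{2\sigma},\qquad g_m'=\frac{k_{-\sigma}+k_\sigma}2,\qquad\sigma=\sqrt{m^2+1}.
$$
By the Cauchy--Schwarz and Bessel inequalities, the resulting series satisfies
\begin{equation}\label{A.1}
e^{ct}|Dw(t,x)|\le C\int_\R\Big(\sum_{\sigma\in\Sigma}e^{-2|\sigma-c||t-s|}\Big)^{1/2}e^{cs}\max_x|h(s,x)|\,ds.
\end{equation}
Since $\Sigma$ is uniformly separated, the kernel does not exceed $C(1+|t-s|^{-1/2})e^{-d_0|t-s|}$. This function is integrable and independent of $c$. Hence $\Lambda$ is invertible in both pairs of spaces, uniformly in $j$.

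The same is true for $M^0=\Gamma\Lambda\Gamma^{-1}$. For $M=M^0-AD$ and small $\delta_*$, we use a Neumann series, which also gives
$$
DM^{-1}=(I-D(M^0)^{-1}A)^{-1}D(M^0)^{-1}.
$$
The last factor is compact on $Y'$, by the decay in \eqref{A.1} and local elliptic regularity. Finally, a bounded sequence of coefficients which tends to zero locally tends to zero strongly as multipliers on $Y_j$. Together with the compactness and the resolvent identity, this gives the norm continuity.
\end{proof}

\begin{lemma}\label{LemA.2}
Let $L$ be admissible.

1. The operator $L:X_{i,j}\to Y_{i,j}$ is Fredholm of index $i-j$.

2. If $w\in X_{i,j}^\infty$ and $Lw\in Y_{i,j}$, then $w\in X_{i,j}$.

3. For every disc $W\subset\Omega$, there is a finite-dimensional space $Z\subset C_0^\infty(W)$ with $LX_{i,j}+Z=Y_{i,j}$.

4. If $LX_0+Z=Y_0$, then $LX^\infty+Z=Y^\infty$.
\end{lemma}
\begin{proof}
We write $L=M-A'D$ with regular $M=M^0-AD$. The operator $A'D$ is compact and maps $X_{i,j}^\infty$ to $Y_{i,j}$.

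1. It suffices to consider $M$. Let $i\ge j$. Then $X_i,X_j\subset X_{i,j}$, and the splitting $h=\eta h+(1-\eta)h$ shows that the operators $M^0-sAD$, $0\le s\le1$, are surjective. So their kernels have the same dimension. For $s=0$, this is the number of exponents between $c_j$ and $c_i$, that is, $i-j$.

Let $i<j$. Then $X_{i,j}=X_i\cap X_j$ and $M$ is injective. A function $h\in Y_{i,j}$ is in the range exactly when its preimages in $X_i$ and $X_j$ coincide. Their difference lies in the kernel of $M$ in $X_{j,i}$, and every element $w$ of this kernel is obtained from $h=M(\eta w)$. So the range has codimension $j-i$.

2. We have $\eta w\in X_j^\infty$ and $M(\eta w)\in Y_j$, so $\eta w\in X_j$ by Lemma \ref{LemA.1}. In the same way, $(1-\eta)w\in X_i$.

3. The range is closed and of finite codimension. So it is enough to show that a functional on $Y_{i,j}$ which annihilates the range and $C_0^\infty(W)$ is zero. Such a functional is a Radon measure on $\overline\Omega$. In $\Omega$ it solves the adjoint equation, so it is smooth there and vanishes by unique continuation. Thus, it is supported on $\partial\Omega$. For $w=x^2g(t)$, cut off away from $x=0$, we have $Lw=2g$ at $x=0$. Hence the measure vanishes on this line, and likewise on $x=\pi$.

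4. For $h\in Y^\infty$, we have $h-LM^{-1}h=A'DM^{-1}h\in Y_0$.
\end{proof}

The last two lemmas hold both in the strip and in $\R\times\T^3$.

\begin{lemma}\label{LemA.3}
Let $\R$ be divided into intervals $I_n$ of length at least $T$, and let $I_n'$ be their $T$-neighborhoods. Let $L$ and $L_n$ have uniformly bounded coefficients which differ by at most $\eb$ on $I_n'$, and let the weights $\phi$ and $\phi_n$ coincide on $I_n'$. Let $Z_n$ be spaces of functions supported in $I_n$, normed as in $Y_{\phi_n}^\infty$. Assume that the maps
$$
X^\infty_{\phi_n}\times Z_n\ni(w,\zeta)\mapsto L_nw-\zeta\in Y^\infty_{\phi_n}
$$
have right inverses of norm at most $K$. If $T\ge2$ and $K(\eb+1/T)$ is small enough, then the map $(w,(\zeta_n))\mapsto Lw-\sum\zeta_n$ has a right inverse on $Y_\phi^\infty$ of norm at most $CK$.

For a finite partition, the same holds in the spaces $X_\phi$, $Y_\phi$. If all the data are invariant under a translation, the right inverse can be chosen to commute with it.
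\end{lemma}
\begin{proof}
Let $\chi_n$ be a partition of unity subordinate to the $1$-neighborhoods of $I_n$. Let $\tilde\chi_n$ equal $1$ on these neighborhoods, be supported in $I_n'$, and satisfy $|\tilde\chi_n'|+|\tilde\chi_n''|\le C/T$. Given $h$, we solve $L_nw_n-\zeta_n=\chi_nh$ and set $w:=\sum\tilde\chi_nw_n$. Then
$$
Lw-\sum_n\zeta_n=h+\sum_n\big([L_n,\tilde\chi_n]w_n+(L-L_n)(\tilde\chi_nw_n)\big).
$$
The sets $I_n'$ have bounded overlap, so the norm of the last sum is at most $CK(\eb+1/T)\|h\|$. A Neumann series finishes the proof.
\end{proof}

\begin{lemma}\label{LemA.4}
Let $L=\Delta+b\Dt-c(t)$ be a scalar operator, where $b\in\R$ and the smooth function $c$ equals a constant $c_\infty>0$ for large $|t|$. Assume that $L\psi=0$ for a bounded function $\psi(t)>0$. Then $L:X^\infty\to Y^\infty$ is Fredholm of index zero, its kernel is $\R\psi$, and $\chi$ is not in its range.
\end{lemma}
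\begin{proof}
The operator is a compact perturbation of $\Delta+b\Dt-c_\infty$, which is invertible by the maximum principle. Let $Lw=a\chi$ with bounded $w$, and write a Fourier coefficient of $w$ as $\psi(t)y(t)$. Set $\omega:=e^{bt}\psi^2$.

For a mode with eigenvalue $\lambda>0$, we have $(\omega y')'=\lambda\omega y$ and $y\to0$ at both ends, so $y=0$. For the constant mode, $(\omega y')'=a\omega\chi/\psi$, and $y$ is constant near each end. Integrating, we get $a=0$ and then $y=\mathrm{const}$.
\end{proof}

\end{document}
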